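\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\An}{\mathscr{A}(D_n)}
\newcommand{\Pol}{\mathscr{P}(D_n)}
\newcommand{\Inv}{\mathscr{I}}
\newcommand{\std}{\mathrm{std}}
\newcommand{\wick}[1][\hbar]{\mathbin{\tilde{\star}_{#1}}}
\newcommand{\st}[1][\hbar]{\mathbin{\star_{#1}}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{A Short Proof of Convergence for the Star Product\\
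       on the Poincar\'e Disc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Kraus, Roth, Sch\"otz and Waldmann proved that the Wick-type star
  product of polynomial functions on the $n$-dimensional Poincar\'e disc
  extends, as a convergent series, to all holomorphic functions on a
  doubled disc, and that this space has an explicit absolute Schauder
  basis. We give a short, self-contained proof for every $n$ and every
  admissible value of $\hbar$. The product is controlled by a generating
  function on which it acts as a weighted composition operator. The basis
  expansion comes from comparing two Laurent series in one variable. In
  both cases Cauchy's inequality supplies the estimates.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:Introduction}

A formal star product in the sense of \cite{BFFLS} is a power series in
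$\hbar$ which diverges on general smooth functions. To give $\hbar$ a
numerical value, one can begin with a small algebra on which the product
is a finite expression, look for a topology that makes it continuous, and
complete. Two things must then be proved: an estimate for the product,
and a description of the completion as a space of functions.

For the Poincar\'e disc $D_n$, the small algebra $\Pol$ and its product
$\st$ come from phase space reduction \cite{BBEWa,BBEWb}, and a first
completion was obtained in \cite{BW}. Kraus, Roth, Sch\"otz and Waldmann
then found a completion with a geometric meaning. Their main result
\cite[Thms.~3.7, 3.16 and 3.17]{KRSW} identifies it with the space of all
holomorphic functions on a doubled disc $\hat{D}_n$, provides an absolute
Schauder basis with explicit coefficients, and expresses the product of
any two elements as a convergent series. In their proof, a dimension
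count shows that $\st$ is well-defined. Continuity is imported from an
estimate for the Wick product on $\CC^{1+n}$ \cite{SW} by computing a
quotient topology. The completion is found by following a lowest
non-vanishing Taylor coefficient through a change of charts.

Other approaches have appeared since. Schmitt and Sch\"otz \cite{SS}
treat reductions of arbitrary signature, with explicit formulas for the
bidifferential operators and structure constants, and obtain the density
of the polynomials from complex analytic geometry. Schmitt \cite{Schmitt}
covers semisimple coadjoint orbits by inverting the Shapovalov pairing
and using extension theorems for holomorphic functions. Closest to the
present note are two papers on the case $n=1$. Heins, Moucha and Roth
\cite{HMR} derive the Schauder basis from a splitting of the function
space into a ``past'' and a ``future'', based on extension results for
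two composition operators and two projections. Together with Sugawa
\cite{HMRS}, they rewrite the formula of \cite{SS} as a factorial series
in Peschl--Minda derivatives, to which they apply Cauchy estimates.

Here we prove the full result of \cite{KRSW}, in all dimensions, from two
identities. The first (Lemma~\ref{lem:generating}) says that star
multiplication by a generating function of the monomials is a
substitution followed by multiplication with a weight. This shows at once
that $\st$ is well-defined, and Cauchy's inequality in the generating
variables gives the product estimate. For the second
(Lemma~\ref{lem:expansion}) we restrict a function to a hyperbola $st=c$.
Its Taylor series in two charts turn into two Laurent series of one
function of $t$, and exchanging their principal parts gives the basis
expansion. We therefore need no topology on the unreduced algebra, no
description of the kernel of the reduction, no structure constants or
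bidifferential operators, and no extension theorem. Apart from elementary
function theory, the only input is the associativity of the flat Wick
product on polynomials.

Several ingredients have a history. The charts, coefficients and norms
are those of \cite{KRSW}, and the two easy inequalities
\eqref{eq:twoEstimates} are proved as they are there. Sorting terms by the
sign of $\abs{P}-\abs{Q}$ also goes back to \cite{KRSW}, and for $n=1$ it
is the splitting studied in \cite{HMR}. Cauchy estimates are applied to
this star product in \cite{HMRS}. In the language of Berezin
\cite{Berezin}, our generating function is the symbol of a group element.
Lemma~\ref{lem:generating} is an integrated form of the fact, used by
Karabegov for flag manifolds \cite{Karabegov}, that linear symbols
multiply as first order operators. A related formula for powers of linear
symbols on $\CC\mathbb{P}^n$ is \cite[Cor.~2]{BBEWb}. Our contribution is
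the reduction of the whole theorem to the two identities, and their short
proofs.

Section~\ref{sec:Preliminaries} collects the definitions.
Section~\ref{sec:Algebra} contains the entire proof and ends with the
main result, Theorems~\ref{thm:completion} and~\ref{thm:product}. In
Section~\ref{sec:Properties}, which is not needed for that result, the
first identity also yields the holomorphic dependence on $\hbar$ and the
classical limit.

\section{Preliminaries: The Doubled Disc and the Star Product}
\label{sec:Preliminaries}

The objects in this section are those of \cite[Sect.~2]{KRSW}, written in
holomorphic variables $(x,y)$ in place of $(z,\bar{z})$. We fix
$n\in\NN$, use multiindex notation, denote the standard bilinear pairing
by a dot, and let $h=\mathrm{diag}(-1,1,\dots,1)$ act on $\CC^{1+n}$.

\subsection{Functions on the Doubled Disc}

Write $x=(s,u)$ and $y=(t,v)$ with $s,t\in\CC$ and $u,v\in\CC^n$, and
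consider the quadric
\begin{equation}
  \hat{Z}
  :=\bigl\{(x,y)\bigm| hx\cdot y=-1\bigr\}
  =\bigl\{(s,u;t,v)\bigm| st=1+u\cdot v\bigr\}.
\end{equation}
The points with $st\neq0$ are dense in $\hat{Z}$. Indeed, if $st=0$ then
$u\cdot v=-1$, so $(s',u;t',(1-s't')v)$ lies in $\hat{Z}$ for all
$s',t'$. The group $\CC_*=\CC\setminus\{0\}$ acts by
$(x,y)\mapsto(\lambda x,y/\lambda)$. The doubled disc is
$\hat{D}_n:=\hat{Z}/\CC_*$, and $D_n$ consists of the classes of the
points $(x,\bar{x})\in\hat{Z}$.

We regard holomorphic functions on $\hat{D}_n$ as $\CC_*$-invariant
holomorphic functions on $\hat{Z}$. For such a function $a$ we put
\begin{equation}
  \label{eq:charts}
  a^+(u,v):=a(1+u\cdot v,u;1,v),
  \qquad
  a^-(u,v):=a(1,u;1+u\cdot v,v),
\end{equation}
and $a^\std(u,v):=a^+\bigl(u/(1-u\cdot v),v\bigr)$ for $u\cdot v\neq1$.
These represent $a$ in the $P$-chart, the $Q$-chart and the standard
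chart of \cite{KRSW}. The functions $a^\pm$ are entire on $\CC^{2n}$. The
restriction of $a$ to $D_n$ is $w\mapsto a^\std(w,\bar{w})$, with $w$ in
the unit ball. It determines the Taylor series of $a^\std$ at $0$, hence
$a^\std$, hence $a$. So we may identify $a$ with its restriction.

\begin{definition}[The space $\An$]
  Let $\An$ be the space of holomorphic functions on $\hat{D}_n$. For
  $r\ge1$ let $K_r$ be the set of points of $\hat{Z}$ whose coordinates
  all have modulus at most $r$, and put $\abs{a}_r:=\sup_{K_r}\abs{a}$.
\end{definition}

The projection $\hat{Z}\to\hat{D}_n$ is open, so these seminorms define
the Fr\'echet topology of locally uniform convergence on $\hat{D}_n$. The
involution $a^*(x,y):=\overline{a(\bar{y},\bar{x})}$ preserves each of
them and is complex conjugation on $D_n$.

\begin{definition}[Polynomials and fundamental monomials]
  Let $\Inv_p\subseteq\CC[x,y]$ consist of the polynomials that are
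  homogeneous of degree $p$ both in $x$ and in $y$, and let
  $\Inv:=\bigoplus_p\Inv_p$. The restrictions of the elements of $\Inv$
  to $\hat{Z}$ form the subalgebra $\Pol\subseteq\An$. For
  $P,Q\in\NN_0^n$ we define $f_{P,Q}\in\Pol$ by
  \begin{equation}
    f_{P,Q}:=
    \begin{cases}
      u^Pv^Q\,t^{\abs{P}-\abs{Q}} & \text{if }\abs{P}\ge\abs{Q},\\
      u^Pv^Q\,s^{\abs{Q}-\abs{P}} & \text{if }\abs{P}<\abs{Q}.
    \end{cases}
  \end{equation}
\end{definition}

The $f_{P,Q}$ span $\Pol$, because every monomial in $\Inv$ restricts to
some $(st)^kf_{P,Q}=(1+u\cdot v)^kf_{P,Q}$, and
$u^Jv^Jf_{P,Q}=f_{P+J,Q+J}$. From the definitions we read off
\begin{equation}
  \label{eq:monomials}
  \abs{f_{P,Q}}_r\le r^{2\abs{P+Q}}
  \qquad\text{and}\qquad
  f_{P,Q}^\std=u^Pv^Q\,(1-u\cdot v)^{-\max\{\abs{P},\abs{Q}\}}.
\end{equation}

\subsection{The Reduced Wick Product}

Let $H:=\CC_*\setminus\{-1/(2m)\mid m\in\NN\}$. Throughout, $\hbar\in H$
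and
\[
  \kappa:=\frac{1}{2\hbar}\in\CC\setminus\{0,-1,-2,\dots\},
\]
so that $(\kappa)_p:=\kappa(\kappa+1)\cdots(\kappa+p-1)$ never vanishes.
The Wick product
\begin{equation}
  \label{eq:wick}
  F\wick G:=\sum_{J\in\NN_0^{1+n}}
  \frac{(-1)^{J_0}}{\kappa^{\abs{J}}\,J!}\,
  \partial_x^JF\;\partial_y^JG
\end{equation}
is the usual associative normal-ordered product on $\CC[x,y]$. It has
$\Inv$ as a unital subalgebra.

\begin{definition}[Reduction map and star product]
  Let $\Psi_\hbar\colon\Inv\to\Pol$ be the linear surjection with
  $\Psi_\hbar(F):=\kappa^{-p}(\kappa)_p\,F|_{\hat{Z}}$ for $F\in\Inv_p$.
  The star product on $\Pol$ is given by
  \begin{equation}
    \label{eq:star}
    \Psi_\hbar(F)\st\Psi_\hbar(G):=\Psi_\hbar(F\wick G).
  \end{equation}
\end{definition}

We will see in Corollary~\ref{cor:welldefined} that \eqref{eq:star} does
not depend on the choice of $F$ and $G$. With $F^*$ defined by the same
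formula as $a^*$, the definitions give
\begin{equation}
  \label{eq:involution}
  (F\wick G)^*=G^*\wick[\bar{\hbar}]F^*
  \qquad\text{and}\qquad
  \Psi_\hbar(F)^*=\Psi_{\bar{\hbar}}(F^*).
\end{equation}

\section{The Fr\'echet Algebra}
\label{sec:Algebra}

We first estimate the product and then determine the completion. The two
arguments are independent until they meet in Theorem~\ref{thm:product}.

\subsection{The Product Estimate}

Let $B=(B_{\mu\nu})_{0\le\mu,\nu\le n}$ be a complex matrix, and let
$N=(N_{\mu\nu})$ run through the multiindices for its entries. Put
\[
  \ell_B:=Bx\cdot y=\sum_{\mu,\nu}B_{\mu\nu}\,x^\nu y^\mu
  \qquad\text{and}\qquad
  m_N:=\prod_{\mu,\nu}(x^\nu y^\mu)^{N_{\mu\nu}}\in\Inv_{\abs{N}}.
\]
We write $m_N$ for the restriction to $\hat{Z}$ as well. Pairing off the
$x$- and $y$-factors shows that every monomial in $\Inv_p$ is some $m_N$
with $\abs{N}=p$. On $\hat{Z}$ we have $h(x+hBx)\cdot y=-(1-\ell_B)$, so
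\begin{equation}
  \phi_B(x,y):=\Bigl(\frac{x+hBx}{1-\ell_B},\,y\Bigr)
\end{equation}
lies in $\hat{Z}$ whenever $(x,y)\in\hat{Z}$ and $\abs{\ell_B}<1$. Powers
of $1-\ell_B$ refer to the principal branch.

\begin{lemma}
  \label{lem:generating}
  Let $F\in\Inv$. At every point of $\hat{Z}$ we have the Taylor expansion
  \begin{equation}
    \label{eq:generating}
    (1-\ell_B)^{-\kappa}\;\Psi_\hbar(F)\circ\phi_B
    =\sum_N\frac{\kappa^{\abs{N}}B^N}{N!}\,\Psi_\hbar(F\wick m_N)
  \end{equation}
  around $B=0$.
\end{lemma}

\begin{proof}
  We may assume $F\in\Inv_p$. We compute with formal power series in $B$,
  applying $\wick$ and $\Psi_\hbar$ coefficientwise. The right-hand side
  is then $\Psi_\hbar(F\wick\E^{\kappa\ell_B})$. Since
  $\partial_y^J\E^{\kappa\ell_B}=(\kappa Bx)^J\E^{\kappa\ell_B}$, the sum
  \eqref{eq:wick} becomes Taylor's formula:
  \[
    F\wick\E^{\kappa\ell_B}
    =F(x+hBx,y)\,\E^{\kappa\ell_B}
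    =\sum_{k=0}^\infty\frac{\kappa^k}{k!}\,F(x+hBx,y)\,\ell_B^k .
  \]
  The $k$-th term has coefficients in $\Inv_{p+k}$. From
  $(\kappa)_{p+k}=(\kappa)_p(\kappa+p)_k$ and the binomial series we get
  \begin{align*}
    \Psi_\hbar(F\wick\E^{\kappa\ell_B})
    &=\kappa^{-p}(\kappa)_p\,F(x+hBx,y)
      \sum_{k=0}^\infty\frac{(\kappa+p)_k}{k!}\,\ell_B^k\\
    &=\kappa^{-p}(\kappa)_p\,F(x+hBx,y)\,(1-\ell_B)^{-\kappa-p}.
  \end{align*}
  This is the left-hand side, because $F$ is homogeneous of degree $p$ in
  $x$.
\end{proof}

\begin{corollary}
  \label{cor:welldefined}
  Formula \eqref{eq:star} defines an associative product on $\Pol$ with
  unit $1$, and $(a\st b)^*=b^*\st[\bar{\hbar}]a^*$. For all $a\in\Pol$,
  \begin{equation}
    \label{eq:key}
    (1-\ell_B)^{-\kappa}\;a\circ\phi_B
    =\sum_N\frac{(\kappa)_{\abs{N}}\,B^N}{N!}\;a\st m_N .
  \end{equation}
\end{corollary}

\begin{proof}
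  If $\Psi_\hbar(F)=0$, then $\Psi_\hbar(F\wick m_N)=0$ for all $N$ by
  \eqref{eq:generating}. So $\ker\Psi_\hbar$ is a right ideal. The same
  fact for $\bar{\hbar}$, combined with \eqref{eq:involution}, makes it a
  left ideal. Thus $\st$ is the product of a quotient algebra and inherits
  the stated properties. Inserting
  $\Psi_\hbar(m_N)=\kappa^{-\abs{N}}(\kappa)_{\abs{N}}m_N$ turns
  \eqref{eq:generating} into \eqref{eq:key}.
\end{proof}

\begin{proposition}
  \label{prop:estimate}
  Given a compact set $L\subseteq H$ and $r\ge1$, there are $C,\rho\ge1$
  with
  \begin{equation}
    \abs{a\st m_N}_r\le C\rho^{\abs{N}}\,\abs{a}_{3r}
  \end{equation}
  for all $a\in\Pol$, all $N$ and all $\hbar\in L$.
\end{proposition}

\begin{proof}
  Let $(x,y)\in K_r$, and let $B$ range over the polydisc
  \begin{equation}
    \label{eq:polydisc}
    \max_{\mu,\nu}\abs{B_{\mu\nu}}\le\varepsilon:=\frac{1}{2(1+n)^2r^2}.
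  \end{equation}
  Then $\abs{\ell_B}\le1/2$, and the coordinates of $hBx$ have modulus at
  most $r/2$. Hence $\phi_B(x,y)\in K_{3r}$ and
  $\abs{\log(1-\ell_B)}\le\log2$. The left-hand side of \eqref{eq:key} is
  therefore bounded by $2^{\abs{\kappa}}\abs{a}_{3r}$, and Cauchy's
  inequality in $B$ gives
  \[
    \abs{a\st m_N}_r
    \le\frac{N!}{\abs{(\kappa)_{\abs{N}}}}\,
    \varepsilon^{-\abs{N}}\,2^{\abs{\kappa}}\,\abs{a}_{3r}.
  \]
  The functions $(j+1)/\abs{\kappa+j}$, $j\in\NN_0$, are continuous on
  $L$ and tend to $1$ uniformly as $j\to\infty$, so they have a common
  bound $\gamma\ge1$. Thus
  $N!\le\abs{N}!\le\gamma^{\abs{N}}\abs{(\kappa)_{\abs{N}}}$, and we can
  take $\rho=\gamma/\varepsilon$ and $C=\max_L2^{\abs{\kappa}}$.
\end{proof}

\subsection{The Completion}

\begin{definition}[Coefficients and norms]
  For $a\in\An$ let $a^\pm_{P,Q}$ be the coefficient of $u^Pv^Q$ in the
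  Taylor series of $a^\pm$ at $0$. Put $a_{P,Q}:=a^+_{P,Q}$ if
  $\abs{P}\ge\abs{Q}$, and $a_{P,Q}:=a^-_{P,Q}$ otherwise. For $\rho>0$
  let
  \begin{equation}
    \norm{a}_\rho:=\sum_{P,Q\in\NN_0^n}\abs{a_{P,Q}}\,\rho^{\abs{P+Q}}.
  \end{equation}
\end{definition}

\begin{lemma}
  \label{lem:expansion}
  For all $a\in\An$, $r\ge1$ and $\rho>0$ we have
  \begin{equation}
    \label{eq:twoEstimates}
    \sum_{P,Q}\abs{a_{P,Q}}\,\abs{f_{P,Q}}_r\le\norm{a}_{r^2}
    \qquad\text{and}\qquad
    \norm{a}_\rho\le4^n\,\abs{a}_{1+4n\rho^2}.
  \end{equation}
  Moreover, $a=\sum_{P,Q}a_{P,Q}f_{P,Q}$.
\end{lemma}

\begin{proof}
  The first inequality follows from \eqref{eq:monomials}. For $(u,v)$ in
  the polydisc of radius $2\rho$, the arguments of $a$ in
  \eqref{eq:charts} lie in $K_{1+4n\rho^2}$. So Cauchy's inequality gives
  $\abs{a_{P,Q}}\le(2\rho)^{-\abs{P+Q}}\abs{a}_{1+4n\rho^2}$, and summing
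  proves the second one. Thus $\sum a_{P,Q}f_{P,Q}$ converges absolutely
  in $\An$. It suffices to show that its sum equals $a$ on the dense set
  where $st\neq0$.

  Fix $(u,v)$ with $c:=1+u\cdot v\neq0$, let $t\in\CC_*$ vary, and put
  $s=c/t$. The invariance of $a$ under $\lambda=t$ and under
  $\lambda=1/s$ yields
  \begin{align}
    a(s,u;t,v)&=a^+(tu,v/t)
    =\sum_{P,Q}a^+_{P,Q}\,u^Pv^Q\,t^{\abs{P}-\abs{Q}},
    \label{eq:laurentPlus}\\
    a(s,u;t,v)&=a^-(u/s,sv)
    =\sum_{P,Q}a^-_{P,Q}\,u^Pv^Q\,s^{\abs{Q}-\abs{P}}.
    \label{eq:laurentMinus}
  \end{align}
  Both series converge absolutely for every $t\in\CC_*$. After collecting
  powers of $t$ they are Laurent series of the same function, so their
  principal parts agree. In both, the principal part consists of the terms
  with $\abs{P}<\abs{Q}$. Replacing these terms of \eqref{eq:laurentPlus}
  by those of \eqref{eq:laurentMinus} gives $\sum a_{P,Q}f_{P,Q}$.
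\end{proof}

\begin{theorem}[The completion and its basis]
  \label{thm:completion}
  The $f_{P,Q}$ form a vector space basis of $\Pol$ and an absolute
  Schauder basis of $\An$. The coefficients of $a\in\An$ are the numbers
  $a_{P,Q}$, and
  \begin{equation}
    \label{eq:coefficients}
    a_{P,Q}=\frac{1}{(2\pi\I)^{2n}}\oint\cdots\oint a^\std(u,v)\,
    \frac{(1-u\cdot v)^{\max\{\abs{P},\abs{Q}\}-1}}{u^{P+1}v^{Q+1}}\,
    \D^nu\,\D^nv .
  \end{equation}
  Here $P+1=(P_1+1,\dots,P_n+1)$, and each variable runs through a circle
  around $0$ of radius less than $1/\sqrt{n}$. The norms
  $\norm{\,\cdot\,}_\rho$, $\rho>0$, define the topology of $\An$. With
  the pointwise operations, the Fr\'echet $^*$-algebra $\An$ is the
  completion of $\Pol$ with respect to these norms.
\end{theorem}

\begin{proof}
  The right-hand side of \eqref{eq:coefficients} is a continuous linear
  functional $\Lambda_{P,Q}$ of $a$. By \eqref{eq:monomials},
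  $\Lambda_{P,Q}(f_{R,S})$ is the Taylor coefficient of $u^Pv^Q$ in
  \[
    u^Rv^S\,(1-u\cdot v)^{\max\{\abs{P},\abs{Q}\}
      -\max\{\abs{R},\abs{S}\}-1}.
  \]
  It vanishes unless $(P,Q)=(R+J,S+J)$ for some $J\in\NN_0^n$, in which
  case it is the coefficient of $u^Jv^J$ in $(1-u\cdot v)^{\abs{J}-1}$.
  This is $1$ for $J=0$, and $0$ for $J\neq0$ by degree. So
  $\Lambda_{P,Q}$ picks out the coefficient of $f_{P,Q}$ from any
  convergent series in the fundamental monomials.

  Hence the $f_{P,Q}$ are linearly independent, the expansion in
  Lemma~\ref{lem:expansion} is unique, and \eqref{eq:coefficients} holds.
  By \eqref{eq:twoEstimates} the basis is absolute and the two systems of
  seminorms are equivalent. Finally, $\An$ is complete and contains the
  span $\Pol$ of the basis as a dense $^*$-subalgebra.
\end{proof}

In particular, on $\Pol$ the norms $\norm{\,\cdot\,}_\rho$ are the
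weighted $\ell^1$-norms of the basis coefficients used in
\cite[Def.~3.4]{KRSW}. As in that paper, a Fr\'echet algebra is a
Fr\'echet space with a jointly continuous associative product.

\begin{theorem}[Convergence of the star product]
  \label{thm:product}
  Let $\hbar\in H$. The product $\st$ on $\Pol$ is continuous for the
  norms $\norm{\,\cdot\,}_\rho$, and its unique continuous extension turns
  $\An$ into a Fr\'echet algebra. For all $a,b\in\An$,
  \begin{equation}
    \label{eq:series}
    a\st b=\sum_{P,Q,R,S\in\NN_0^n}a_{P,Q}\,b_{R,S}\;f_{P,Q}\st f_{R,S},
  \end{equation}
  with absolute convergence in $\An$, locally uniformly in $\hbar\in H$.
  For real $\hbar$, complex conjugation on $D_n$ makes $(\An,\st)$ a
  Fr\'echet $^*$-algebra.
\end{theorem}

\begin{proof}
  Let $L,r,C,\rho$ be as in Proposition~\ref{prop:estimate}. Each
  $f_{R,S}$ is some $m_N$ with $\abs{N}\le\abs{R+S}$, and
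  $\abs{f_{P,Q}}_{3r}\le(9r^2)^{\abs{P+Q}}$. Therefore
  \[
    \sum_{P,Q,R,S}\abs{a_{P,Q}}\,\abs{b_{R,S}}\,
    \sup_{\hbar\in L}\abs{f_{P,Q}\st f_{R,S}}_r
    \le C\,\norm{a}_{9r^2}\,\norm{b}_\rho .
  \]
  By Theorem~\ref{thm:completion}, the series \eqref{eq:series} thus
  converges as claimed and defines a continuous bilinear map on $\An$
  that extends $\st$. Since $\Pol$ is dense, the extension is unique.
  Associativity, the unit and the rule
  $(a\st b)^*=b^*\st[\bar{\hbar}]a^*$ carry over from
  Corollary~\ref{cor:welldefined} by continuity.
\end{proof}

\section{\texorpdfstring{Further Properties: The Dependence on $\hbar$}
  {Further Properties: The Dependence on h}}
\label{sec:Properties}

The proof of the main result is now complete. We add that
\eqref{eq:key} also gives \cite[Thms.~4.1 and 4.5]{KRSW}. For $n=1$ an
asymptotic expansion to all orders can be found in \cite{HMRS}.

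The vector fields
$X_\mu:=h_{\mu\mu}\partial_{x^\mu}+y^\mu\,x\cdot\partial_x$ and
$Y_\mu:=h_{\mu\mu}\partial_{y^\mu}+x^\mu\,y\cdot\partial_y$ are tangent to
$\hat{Z}$, so $C_1(a,b):=\sum_\mu h_{\mu\mu}(X_\mu a)(Y_\mu b)$ is a
continuous bilinear map on $\An$. As $\sum_\mu h_{\mu\mu}x^\mu X_\mu=0$ on
$\hat{Z}$, the restrictions of $F\in\Inv_p$ and $G\in\Inv_q$ satisfy
\begin{equation}
  \label{eq:firstOrder}
  C_1(F,G)=\sum_\mu(X_\mu F)\,\partial_{y^\mu}G
  =\sum_\mu h_{\mu\mu}\,\partial_{x^\mu}F\,\partial_{y^\mu}G+pq\,FG .
\end{equation}
Hence $\{a,b\}:=2\I\bigl(C_1(a,b)-C_1(b,a)\bigr)$ is the reduced Poisson
bracket of \cite[Sect.~2.2]{KRSW}, first on $\Pol$ and then on $\An$ by
density.

\begin{theorem}[Holomorphy and classical limit]
  For $a,b\in\An$, the map $\hbar\mapsto a\st b$ is holomorphic on $H$,
  with at most simple poles at the points $-1/(2m)$. For
  $0<\hbar\le1/2$, $r\ge1$ and $\varepsilon$ as in \eqref{eq:polydisc},
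  \begin{equation}
    \label{eq:limit}
    \abs{a\st b-ab-2\hbar\,C_1(a,b)}_r
    \le4\hbar^2\,\abs{a}_{3r}\,\norm{b}_{8/\varepsilon}.
  \end{equation}
  In particular, $a\st b\to ab$ and
  $\frac{\I}{\hbar}(a\st b-b\st a)\to\{a,b\}$ in $\An$ as $\hbar\to0^+$.
\end{theorem}

\begin{proof}
  Expand $a\circ\phi_B=\sum_MB^M\,T_Ma$. The functions $T_Ma\in\An$ do not
  depend on $\hbar$, and Cauchy's inequality on the polydisc
  \eqref{eq:polydisc} gives
  $\abs{T_Ma}_r\le\varepsilon^{-\abs{M}}\abs{a}_{3r}$. Since
  $(1-\ell_B)^{-\kappa}=\sum_N(\kappa)_{\abs{N}}B^Nm_N/N!$, comparing
  coefficients in \eqref{eq:key} yields
  \begin{equation}
    \label{eq:explicit}
    a\st m_N=\sum_{M\le N}c_{N,M}\,m_{N-M}\,T_Ma,
    \qquad
    c_{N,M}:=\frac{N!}{(N-M)!}
    \prod_{j=\abs{N-M}}^{\abs{N}-1}\frac{1}{\kappa+j},
  \end{equation}
  for $a\in\Pol$, and by continuity for $a\in\An$. So the terms of
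  \eqref{eq:series} are holomorphic on $H$, and multiplication by
  $1+2m\hbar$ removes their singularity at $-1/(2m)$. Both properties pass
  to the sum, by locally uniform convergence and the maximum principle on
  a small disc around $-1/(2m)$.

  Now let $\kappa\ge1$ and $q:=\abs{N}$. The term with $M=0$ in
  \eqref{eq:explicit} is $a\,m_N$. If $M$ is the matrix unit at position
  $(\mu,\nu)$, then $T_Ma=x^\nu X_\mu a$, and
  $c_{N,M}=N_{\mu\nu}/(\kappa+q-1)$ differs from $N_{\mu\nu}/\kappa$ by at
  most $q^2/\kappa^2$. With the latter coefficients, these terms add up to
  $C_1(a,m_N)/\kappa$ by \eqref{eq:firstOrder}. If $\abs{M}\ge2$, then
  \[
    0\le c_{N,M}\le\prod_{j=q-\abs{M}}^{q-1}\frac{j+1}{\kappa+j}
    \le\frac{q^2}{\kappa^2},
  \]
  because each factor is at most $\min\{1,q/\kappa\}$. There are at most
  $2^q$ indices $M\le N$, each with
  $\abs{m_{N-M}T_Ma}_r\le\varepsilon^{-q}\abs{a}_{3r}$, and $q^2\le4^q$.
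  Thus
  \[
    \abs{a\st m_N-a\,m_N-\kappa^{-1}C_1(a,m_N)}_r
    \le\kappa^{-2}\,(8/\varepsilon)^{\abs{N}}\,\abs{a}_{3r}.
  \]
  Summing over the basis expansion of $b$ proves \eqref{eq:limit}.
\end{proof}

\end{document}
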